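\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ddiv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{cons}[thm]{Construction}

\begin{document}

\title{Generic restriction for multiplier ideals on normal varieties}
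\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimensions in which the generic restriction theorem holds for the multiplier ideals of de Fernex and Hacon. It holds for families of normal surfaces, and it fails for families of normal complex varieties of every dimension at least three. As consequences, the colength of the multiplier ideal is not constructible in families of isolated threefold singularities, and the boundaries computing these ideals have unbounded index.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are complex and quasi-projective.

Multiplier ideals were first defined on varieties with a $\Qq$-Cartier canonical divisor, and more generally for pairs. De Fernex and Hacon \cite{dFH09} removed this restriction. They attached to every normal variety $X$ an ideal $\Jj(X)$, which is the largest of the ideals $\Jj(X,\Delta)$ as $\Delta$ runs over all boundaries. It is trivial exactly when $X$ is of klt type. Their theory has been used in the study of volumes and endomorphisms of singularities \cite{BdFF12}, valuation spaces \cite{BdFFU15}, and test ideals \cite{dFDTT15}.

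A basic property of classical multiplier ideals is the \emph{generic restriction theorem} \cite[Theorem 9.5.35]{Laz04}: in a family, the multiplier ideal of the total space restricts to that of the fiber, for all fibers over a dense open subset of the base. This is what makes the invariants defined by multiplier ideals constructible. The proof uses one log resolution of the total space. The ideal $\Jj(X)$, however, depends on all multiples of $-K_X$ at once, and the boundary that computes it on a fiber need not come from the total space. A formula on an arbitrary log resolution is available for numerically $\Qq$-Gorenstein varieties \cite{BdFFU15}, but not in general. To our knowledge it has been open whether generic restriction holds for $\Jj(X)$.

Our main theorem gives a negative answer.

\begin{thm}\label{thm: main}
For every $n\geq 3$ there is a flat projective morphism $\Xx\to T$ from a normal variety to a smooth curve, whose fibers $X_t$ are normal varieties of dimension $n$, such that
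$$\Jj(\Xx)\cdot\Oo_{X_t}\subsetneq\Jj(X_t)$$
for infinitely many $t\in T$. When $n=3$, the fibers have isolated singularities and the family has a simultaneous resolution.
\end{thm}

No auxiliary ideal or exponent appears in Theorem \ref{thm: main}. The next result shows that the bound on $n$ is optimal, and records what remains true in all dimensions.

\begin{thm}\label{thm: positive}
Let $\Xx\to T$ be a dominant morphism of varieties with $\Xx$ normal. After replacing $T$ by a dense open subset, the fibers are normal and:
\begin{enumerate}
\item $\Jj(\Xx)\cdot\Oo_{X_t}\subset\Jj(X_t)$ for every $t\in T$.
\item Equality holds for very general $t$.
\item Equality holds for every $t$ if the fibers have dimension at most $2$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{thm: positive} is by standard methods. Part (3) rests on the numerical description of $\Jj(X)$ used in \cite{BdFFU15,dFDTT15}. Together, the two theorems have the following consequences.

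\begin{cor}\label{cor: consequences}
There is a flat family $\Xx\to T$ of normal threefolds with isolated singularities over a smooth curve, with the following properties.
\begin{enumerate}
\item The function $t\mapsto\dim_{\Cc}\Oo_{X_t}/\Jj(X_t)$ is not constant on any dense open subset of $T$.
\item For every integer $m>0$ there is $t\in T$ such that $\Jj(X_t,\Delta)\neq\Jj(X_t)$ for every boundary $\Delta$ with $m(K_{X_t}+\Delta)$ Cartier.
\end{enumerate}
\end{cor}

The closest earlier work is due to Lesieutre \cite{Les14}. On blow-ups of $\Pp^2$ at ten points, he found an $\Rr$-divisor which is nef for very general points but not nef over countably many divisors in the parameter space. Pan and Shen \cite{PS13} used it to make volumes jump on a dense set. We use the same source of special fibers, namely $(-2)$-curves of unbounded degree. The use of irrational boundary points of nef cones goes back to Cutkosky \cite{Cut86}, and Urbinati \cite{Urb12} applied it to obtain irrational discrepancies on normal threefolds.

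Lesieutre's divisor is irrational, and multiplier ideals involve rounding, so they do not detect a small change in an irrational threshold. What we need is a \emph{rational} threshold which drops on a dense set. This is the main new construction.

\begin{thm}\label{thm: jump}
There are a smooth curve $T$, a smooth projective family of threefolds $\Yy\to T$, a birational contraction $\Yy\to\mathcal Z$ over $T$, a $\Qq$-divisor $D$ on $\Yy$, and a prime divisor $V$ over $\Yy$, with the following property. Let $\sigma(t)$ be the infimum of $\ord_{V_t}G$, where $G$ runs over the $\Qq$-divisors on $Y_t$ such that $G\sim_{\Qq,Z_t}D_t$ and the image of $G$ on $Z_t$ is effective. Then $\sigma(t)=0$ for very general $t$, and $\sigma(t)<0$ for infinitely many $t$.
\end{thm}

\begin{rem}
Our examples do not decide whether the \emph{triviality} of $\Jj(X_t)$ is a constructible condition. That is the local form of the problem of generic invariance of Fano type (cf. \cite{CLZ25}). They also do not decide whether nefness of line bundles is an open condition in characteristic zero.
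\end{rem}

\noindent\textit{Structure of the paper}. Section \ref{sec: idea} explains the construction informally. Section \ref{sec: prelim} collects the facts on multiplier ideals that we use. Section \ref{sec: surfaces} describes nef classes on certain rational surfaces. In Section \ref{sec: gluing} we glue two of these surfaces inside a threefold and prove Theorem \ref{thm: jump}. The remaining results are proved in Section \ref{sec: proofs}.

\section{Idea of the proof of Theorem \ref{thm: main} and an example}\label{sec: idea}

Nothing in this section is used in the proofs.

\subsection{Idea of the proof}
We build a threefold singularity whose resolution has two exceptional surfaces $E_1,E_2$, meeting along a curve. For a suitable $\Qq$-divisor $D$, the divisors $G$ of Theorem \ref{thm: jump} satisfy
$$\mult_{E_1}G\geq\alpha\theta,\qquad \mult_{E_2}G\geq-\theta$$
on a very general fiber, and these bounds are sharp. Here $\alpha$ is a positive integer and $\theta$ is a quadratic irrational. Along the monomial valuation with weights $(1,\alpha)$ the two irrational numbers cancel, so the threshold is $0$.

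On a special fiber, $E_1$ acquires a new $(-2)$-curve. This lets us lower the first multiplicity, at the price of a much smaller increase in the second. The threshold then becomes negative. Finally, a double cover turns a multiple of $D$ into the anticanonical class. If its branch divisor is sufficiently positive, Nadel vanishing produces a function which detects the change.

\subsection{Example}
A single exceptional surface does not seem to be enough.

\begin{ex}
Let $Z$ be the cone over a polarized surface $(S,H)$, and let $D$ be induced by a class $x$ on $S$. The threshold along the exceptional surface is the least $a$ for which $x+aH$ is pseudo-effective. Suppose that $x+aH$ is nef on the very general member of a family. If the threshold drops on a special member, then $x+aH$ is big of square zero there, hence not nef. For $a\in\Qq$, a dense set of such members would show that nefness of line bundles is not open. No such family is known to us.
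\end{ex}

\section{Preliminaries}\label{sec: prelim}

Our terminology follows \cite{KM98,Laz04}. For a family written with a script letter, such as $\Yy\to T$, the fiber over $t$ is written $Y_t$.

\begin{defn}
Let $X$ be normal and let $\Xi$ be a $\Qq$-divisor, not necessarily effective, with $K_X+\Xi$ $\Qq$-Cartier. The fractional ideal $\Jj(X,\Xi)$ consists of $0$ and of the rational functions $f$ such that $(X,\Xi-\ddiv f)$ is sub-klt. If $g\colon Y\to X$ is a resolution and $K_Y+\Xi_Y=g^*(K_X+\Xi)$, then $\Jj(X,\Xi)=g_*\Jj(Y,\Xi_Y)$. We call $\Xi$ a \emph{boundary} if it is effective. As in \cite{dFH09}, its coefficients may exceed $1$.
\end{defn}

\begin{thm}[{\cite[Sections 4 and 5]{dFH09}}]\label{thm: dfh}
The set of ideals $\Jj(X,\Delta)$, with $\Delta$ a boundary on a normal variety $X$, has a greatest element $\Jj(X)$. The formation of $\Jj(X)$ commutes with restriction to open subsets.
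\end{thm}

We also use the following standard facts.

\begin{lem}\label{lem: standard}
\begin{enumerate}
\item If $\Delta$ is a boundary on $X$, and $X'\subset X$ is a normal Cartier divisor with no component in $\operatorname{Supp}\Delta$, then $\Jj(X',\Delta|_{X'})\subset\Jj(X,\Delta)\cdot\Oo_{X'}$.
\item If $Y$ is smooth and $B$ is a general member of a base-point-free linear system, then $\Jj(Y,\Xi+\frac12B)=\Jj(Y,\Xi)$.
\item The crepant pullback of a sub-klt pair by a finite surjective morphism of normal varieties is sub-klt.
\end{enumerate}
\end{lem}
\begin{proof}
See \cite[Theorem 9.5.13]{Laz04}, \cite[Example 9.2.29]{Laz04}, and \cite[Proposition 5.20]{KM98}, respectively.
\end{proof}

\begin{lem}\label{lem: generation}
Let $\psi\colon Y\to Z$ be a projective birational morphism from a smooth threefold to a normal variety. Let $A\geq0$ be an exceptional divisor with $-A$ $\psi$-very ample. Let $\Xi$ be a $\Qq$-divisor such that $\psi_*\Xi\geq0$ and $-(K_Y+\Xi)+2A$ is $\psi$-nef. Then $\Jj(Y,\Xi)$ is $\psi$-generated.
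\end{lem}
\begin{proof}
The support of $A$ contains every exceptional divisor. Hence $\Xi+jA\geq0$ for $j\gg0$, and $\Jj(Y,\Xi)=\Jj(Y,\Xi+jA)\otimes\Oo_Y(jA)$. So relative Nadel vanishing applies to $\Xi$. For $i=1,2$ the divisor $-(K_Y+\Xi)+iA$ is $\psi$-nef, and therefore
$$R^i\psi_*\big(\Jj(Y,\Xi)\otimes\Oo_Y(iA)\big)=0.$$
For $i\geq3$ the same holds because the fibers have dimension at most $2$. The lemma follows from relative Castelnuovo--Mumford regularity \cite[Example 1.8.24]{Laz04}.
\end{proof}

\section{Nef classes on blow-ups of the plane at ten points}\label{sec: surfaces}

\subsection{Definitions}
Let $\Mm$ be the smooth irreducible variety of ordered $10$-tuples $p$ of distinct points of $\Pp^2$ such that $p_1,p_2,p_3$ are collinear. Let $S_p$ be the blow-up of $\Pp^2$ at $p$. We identify $\Pic S_p$ with $\Lambda=\bigoplus_{i=0}^{10}\Zz e_i$ in the usual way, and put
$$K=-3e_0+e_1+\dots+e_{10},\qquad C=e_0-e_1-e_2-e_3,\qquad F=e_0-e_4.$$
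Then $K^2=-1$, $C^2=-2$, $K\cdot C=0$ and $F\cdot C=1$. The lattice $K^\perp$ is even of signature $(1,9)$. A \emph{root} is an element of $K^\perp$ of square $-2$. Let
$$\mathcal P=\{x\in K^\perp_\Rr\mid x^2\geq0,\ x\cdot e_0\geq0\},\qquad \Nn=\{x\in\mathcal P\mid x\cdot C\geq0\}.$$

\begin{defn}
A root $\Theta$ is \emph{admissible} if $\Theta\cdot e_0>0$, $\Theta\cdot C\geq3$, and $\Zz C+\Zz\Theta$ is primitive in $\Lambda$. In this case we put $\Nn_\Theta=\{x\in\Nn\mid x\cdot\Theta\geq0\}$.
\end{defn}

We will use specialization in the following form. Let $\Mm'\subset\Mm$ be closed and irreducible. By semicontinuity and the countability of $\Lambda$, a class which is effective at a very general point of $\Mm'$ is effective at every point of $\Mm'$. Hence the real classes which are nef at one given point of $\Mm'$ are all nef at a very general point.

\subsection{Basic properties}
The specialization to a cuspidal cubic in the next proof is classical; cf. \cite{Har85}.

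\begin{lem}\label{lem: nef}
\begin{enumerate}
\item For very general $p\in\Mm$, every class in $\Nn$ is nef on $S_p$.
\item For every admissible root $\Theta$ there is a prime divisor $\Mm_\Theta\subset\Mm$ over which $\Theta$ is effective. For very general $p\in\Mm_\Theta$, every class in $\Nn_\Theta$ is nef on $S_p$, and $\Theta-C$ is not effective.
\end{enumerate}
\end{lem}
\begin{proof}
Let $R=\Zz C$ in case (1), and $R=\Zz C+\Zz\Theta$ in case (2). A root $aC+b\Theta$ satisfies $a^2+b^2-1=(C\cdot\Theta)ab$, so $ab\geq0$. Thus every root of $R$ is, up to sign, a non-negative combination of the generators. In particular, it has non-zero intersection with $e_0$.

Choose a homomorphism $\chi\colon\Lambda\to\Cc$ with $\chi(e_0)=0$ and $K^\perp\cap\ker\chi=R$. Identify the smooth locus of a cuspidal plane cubic with $(\Cc,+)$, so that three points are collinear exactly when their sum is zero. The points $p^0_i=\chi(e_i)$ are distinct because $e_i-e_j\notin R$, and they define $p^0\in\Mm$ because $\chi(C)=0$. The strict transform $\Gamma\subset S_{p^0}$ of the cubic is an irreducible member of $|-K|$. For $x\in K^\perp$, the bundle $\Oo_\Gamma(x)$ is trivial exactly when $x\in R$.

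Let $x\in\Nn$ in case (1) and $x\in\Nn_\Theta$ in case (2). Let $B$ be an irreducible curve on $S_{p^0}$. If $B=\Gamma$ or $B^2\geq0$, then $x\cdot B\geq0$. Otherwise $K\cdot B\leq0$, so $B$ is a $(-1)$-curve or a $(-2)$-curve by adjunction. For a $(-1)$-curve, $B-K$ is a non-zero isotropic element of $\mathcal P$, so
\begin{equation}\label{eq: minus one}
x\cdot B=x\cdot(B-K)\geq0.
\end{equation}
A $(-2)$-curve is disjoint from $\Gamma$, so its class is a root of $R$. As $B\cdot e_0\geq0$, it is a non-negative combination of the generators, and again $x\cdot B\geq0$. Thus $x$ is nef on $S_{p^0}$, and (1) follows by specialization.

We finish (2). On every $S_p$, the bundle $\Oo(\Theta)$ has Euler characteristic $0$ and $h^2=0$. On $S_{p^0}$ we have an exact sequence
$$H^1(\Oo(\Theta))\to H^1(\Oo_\Gamma)\to H^2(\Oo(\Theta+K))=0,$$
so $h^0(\Oo(\Theta))=h^1(\Oo(\Theta))>0$. The locus in $\Mm$ where $\Theta$ is effective is locally defined by one determinant. Let $\Mm_\Theta$ be a component of it through $p^0$. It has codimension at most one, and the classes in $\Nn_\Theta$ are nef at its very general point.

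Put $i=C\cdot\Theta$ and $x=2C+i\Theta$. Then $x\cdot\Theta=0$, $x\cdot C=i^2-4>0$ and $x^2>0$. So $x\in\Nn_\Theta$ and $x\cdot(\Theta-C)<0$, which proves the last assertion. For small $s>0$, the class $x+s\Theta$ lies in $\Nn$ and is negative on $\Theta$. By (1), $\Mm_\Theta\neq\Mm$.
\end{proof}

Put
$$\delta=3e_0-e_1-\dots-e_9,\qquad\delta'=\delta+e_9-e_{10},\qquad h=\delta+\delta'.$$
These classes lie in $\mathcal P\cap C^\perp$, and $h^2=2$.

\begin{lem}\label{lem: ample}
There are an integer $m>0$ and a dense open subset $\Mm^0\subset\Mm$ such that, with $H=mh-C$, the following hold on $S_p$ for $p\in\Mm^0$.
\begin{enumerate}
\item $C$ is the class of a smooth rational curve, which is a section of the morphism $S_p\to\Pp^1$ given by $|F|$.
\item $H$ and $H-2F-C$ are ample, and $H-2F$ is base-point-free.
\end{enumerate}
\end{lem}
\begin{proof}
Condition (1) holds when no further point lies on the line through $p_1,p_2,p_3$. Ampleness is an open condition, and so is being base-point-free with $H^1=0$. It therefore suffices to verify these for one very general $p$.

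The class $h$ is nef and big on $S_p$. We claim that $C$ is the only irreducible curve $B$ with $h\cdot B=0$. Specialize to the point $p^0$ used for Lemma \ref{lem: nef}(1). There $h$ is positive on $(-1)$-curves by \eqref{eq: minus one}, since $h^2>0$. So the curves orthogonal to $h$ are $\Gamma$ and $C$, and $B\sim-aK+bC$ with $a,b\geq0$. If $B\neq C$, then $B\cdot C\geq0$ gives $b=0$.

However, $-aK$ is not effective on $S_p$ for $a>0$. To see this, specialize so that $p_1,\dots,p_9$ lie on the cuspidal cubic with non-zero sum, and $p_{10}$ does not lie on it. On the blow-up at the first nine points the cubic has non-torsion normal bundle of degree $0$. Its multiples are then the only pluri-anticanonical divisors, and they miss $p_{10}$. This proves the claim.

By \cite{Art62}, $C$ can be contracted to a node on a projective surface $\bar S$, and line bundles of degree $0$ on $C$ descend to $\bar S$. By the claim and Nakai's criterion, $h$ descends to an ample class. The classes $-C$ and $-2C-2F$ are ample over $\bar S$, and $-C-2F$ descends to $\bar S$. So all conditions hold for $m\gg0$.
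\end{proof}

\begin{rem}\label{rem: interior}
Since $H\in K^\perp$, if $p\in\Mm^0$ and all classes of $\Nn$ (resp. $\Nn_\Theta$) are nef on $S_p$, then all classes in the interior of this cone in $K^\perp_\Rr$ are ample.
\end{rem}

\subsection{Two irrational classes}
From now on we fix $m$ and $H$, and put $\alpha=2m+1$.

\begin{lem}\label{lem: classes}
There are $x_1,x_2\in K^\perp_\Qq$ with $x_1\cdot C=x_2\cdot C$, and a real number $\theta$, such that the classes
$$\ell_1=x_1+\theta(\alpha H+C),\qquad \ell_2=x_2-\theta(H+\alpha C)$$
have the following properties.
\begin{enumerate}
\item $\ell_i\in\Nn$ and $\ell_i^2=0$ for $i=1,2$.
\item $\gamma:=\ell_1\cdot C=\ell_2\cdot C$ is positive, and $\ell_i\cdot H>100\alpha\gamma$ for $i=1,2$.
\item There is a sequence of admissible roots $\Theta_n$ such that the numbers $\epsilon_n:=-\ell_1\cdot\Theta_n$ are positive and tend to $0$, and $\epsilon_n\Theta_n=\ell_1+O(\epsilon_n^2)$.
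\item The divisors $\Mm_{\Theta_n}$ are pairwise distinct and meet $\Mm^0$.
\end{enumerate}
\end{lem}
\begin{proof}
Put
$$y_1=\alpha H+C=\alpha mh-2mC,\qquad y_2=H+\alpha C=mh+2mC.$$
Then $Q:=y_1^2>0$, $y_1\in\mathcal P$, $y_2^2=-6m^2$, and $y_1\cdot C=-y_2\cdot C=4m$. For $j\gg0$, let $\Theta_0=e_4-e_5+j\delta$. This is a root orthogonal to $C$, and $P:=y_1\cdot\Theta_0$ tends to infinity with $j$. Assume that $P>Q$, and set
$$\theta=\sqrt{P^2+2Q},\qquad x_1=Q\Theta_0-Py_1.$$
Then $P<\theta<P+1$, so $\theta$ is irrational. We have $x_1\cdot y_1=0$, $x_1^2=-\theta^2Q$ and $x_1\cdot C=-4mP$.

The orthogonal complement of $h$ and $C$ in $K^\perp_\Qq$ is negative definite of rank $8$. By the Hasse--Minkowski theorem \cite[Chapter IV]{Ser73}, it represents every negative rational number. Choose $w$ in it with $w^2=6m^2(\theta^2-4P^2)$, and set
$$x_2=P(4mh+2mC)+w.$$
Then $x_2\cdot y_2=0$, $x_2^2=6m^2\theta^2$ and $x_2\cdot C=-4mP$. It follows that $\ell_1^2=\ell_2^2=0$, and that
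$$\ell_1\cdot y_1=\theta Q>0,\qquad \ell_2\cdot h=8mP-2m\theta>0,\qquad \ell_i\cdot C=4m(\theta-P)\in(0,4m).$$
This gives (1). Moreover $\ell_1\cdot H=(\theta Q-\gamma)/\alpha$ and $\ell_2\cdot H=m\,\ell_2\cdot h-\gamma$ tend to infinity with $P$. We fix $j$ so large that (2) holds.

Let $\Pi$ be the plane spanned by $y_1$ and $\Theta_0$. Its isotropic lines are spanned by $\ell_1$ and $\ell'=\theta y_1-x_1$, and they are irrational. By Pell's equation, $\Pi\cap\Lambda$ has an isometry $g$ with $g\ell_1=u\ell_1$ and $g\ell'=u^{-1}\ell'$ for some $u>1$. Put $\Theta_n=g^n\Theta_0$. Since $\ell_1\cdot\Theta_0=-\theta(\theta-P)<0$, the numbers $\epsilon_n$ are positive and tend to $0$. From $\Theta_n^2=-2$ we get
$$\epsilon_n\Theta_n=\ell_1-c_n\ell',\qquad c_n=\frac{\epsilon_n^2}{\ell_1\cdot\ell'}>0.$$
In particular, $\Theta_n\cdot e_0>0$ and $\Theta_n\cdot C\geq3$ for $n\gg0$.

We check primitivity. The class $C$ is positive on both $\ell_1$ and $\ell'$ and has negative square, so $C\notin\Pi$. Let $\iota$ be the index of $\Zz C\oplus(\Pi\cap\Lambda)$ in its saturation. Replacing $g$ by a power, we may assume that $g$ is the identity modulo $\iota$. A root is a primitive vector, so $C$ and $\Theta_n$ are independent modulo every prime not dividing $\iota$. Modulo a prime dividing $\iota$ they agree with $C$ and $\Theta_0$. These are independent as well, since two orthogonal roots of an even lattice span a primitive sublattice. Discarding finitely many terms gives (3).

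Finally, fix $n$. For $n'\gg n$, the class $\ell_1+c_{n'}\ell'$ lies in $\Nn_{\Theta_{n'}}$ and is negative on $\Theta_n$. By Lemma \ref{lem: nef}(2), $\Mm_{\Theta_{n'}}\neq\Mm_{\Theta_n}$. Only finitely many prime divisors miss $\Mm^0$, so (4) holds for a subsequence.
\end{proof}

\section{From two irrational thresholds to a rational one}\label{sec: gluing}

In this section we prove Theorem \ref{thm: jump}.

\subsection{Construction of the family}

\begin{cons}\label{cons: base}
Take a very general complete intersection curve in a projective closure of $\Mm^0$, and let $T$ be its intersection with $\Mm^0$. Such a curve meets the closure of every $\Mm_{\Theta_n}$. It avoids any given countable union of subvarieties of codimension at least two, and lies in no member of a given countable set of divisors. By Lemmas \ref{lem: nef} and \ref{lem: classes}, we may therefore assume the following.
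\begin{enumerate}
\item For very general $t\in T$, all classes of $\Nn$ are nef on $S_t$.
\item There are distinct points $t_n\in T$ such that, on $S_{t_n}$, all classes of $\Nn_{\Theta_n}$ are nef, $\Theta_n$ is effective, and $\Theta_n-C$ is not effective.
\end{enumerate}
We also fix one surface $S'=S_{p'}$, where $p'\in\Mm^0$ is very general.
\end{cons}

We will shrink $T$ finitely many times, and in particular assume it affine. This removes only finitely many $t_n$. The next construction is carried out over $T$, but we describe it on a fiber, with $S=S_t$. The device of blowing up curves to make a surface contractible is well known; cf. \cite{Kol11}.

\begin{cons}\label{cons: threefold}
Both $S$ and $S'$ map to $\Pp^1$ by $|F|$. After changing the second map by an automorphism of $\Pp^1$ and shrinking $T$, the two maps have no common critical value. So
$$W=S\times_{\Pp^1}S'$$
is a smooth threefold. Let $q\colon W\to S$ and $q'\colon W\to S'$ be the projections. The divisors $q'^{-1}(C)\cong S$ and $q^{-1}(C)\cong S'$ meet transversally along a curve, which is $C$ on each of them.

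Choose smooth members $R\subset S$ and $R'\subset S'$ of $|H-2F|$ which are disjoint from $C$. This is possible, in a family, because $H-2F$ is base-point-free of degree $0$ on $C$. Let $Y\to W$ be the blow-up of the two disjoint smooth curves
$$q^{-1}(R)\cap q'^{-1}(C),\qquad q^{-1}(C)\cap q'^{-1}(R'),$$
with exceptional divisors $U_1,U_2$. We keep the notation $q,q'$ for the induced maps from $Y$. Write
\begin{equation}\label{eq: pullbacks}
q'^*C=E_1+U_1,\quad q^*R=R_1+U_1,\quad q^*C=E_2+U_2,\quad q'^*R'=R_2+U_2.
\end{equation}
Then $q\colon E_1\to S$ and $q'\colon E_2\to S'$ are isomorphisms, and $M:=R_1+R_2$ is disjoint from $E:=E_1+E_2$. For $\{i,j\}=\{1,2\}$ we have
\begin{equation}\label{eq: normal}
E_i|_{E_i}\sim-2F-(H-2F)=-H,\qquad E_j|_{E_i}=C.
\end{equation}

By \eqref{eq: pullbacks},
$$M\sim E+q^*(H-2F-C)+q'^*(H-2F-C).$$
The sum of the last two terms is the pullback of an ample divisor on $W$, and $E$ is positive on the curves contracted by $Y\to W$. Since $M\cap E=\emptyset$, it follows that $M$ is semi-ample, and that the $M$-trivial curves are exactly the curves in $E$. Thus $M$ defines a birational contraction $\Yy\to\mathcal Z$ over $T$. After shrinking $T$, each fiber $Z$ is normal, and $\pi\colon Y\to Z$ contracts $E$ to a point and is an isomorphism elsewhere. By \eqref{eq: normal}, $-E$ is $\pi$-ample.

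Let $\nu\colon Y'\to Y$ be the following composition of $\alpha$ blow-ups. The first center is $E_1\cap E_2$. Each later center is the intersection of the newest exceptional divisor with the strict transform of $E_2$. The last exceptional divisor $V$ has center $E_1\cap E_2$ on $Y$, and
$$\ord_VE_1=1,\qquad\ord_VE_2=\alpha.$$
Finally, put
$$D=q^*x_1+q'^*\big(x_2-(x_2\cdot C)F\big).$$
Since $q^*F\sim q'^*F$ and $x_1\cdot C=x_2\cdot C$, we have $D|_{E_i}\sim_\Qq x_i$ for $i=1,2$.
\end{cons}

For real numbers $s_1,s_2$, put
$$E(s_1,s_2)=(\alpha\theta+s_1)E_1+(-\theta+s_2)E_2,\qquad L(s_1,s_2)=D-E(s_1,s_2).$$
By \eqref{eq: normal} and the definition of $\ell_1,\ell_2$,
\begin{equation}\label{eq: key}
\begin{gathered}
L(s_1,s_2)|_{E_1}\equiv\ell_1+s_1H-s_2C,\qquad L(s_1,s_2)|_{E_2}\equiv\ell_2+s_2H-s_1C,\\
\ord_VE(s_1,s_2)=s_1+\alpha s_2.
\end{gathered}
\end{equation}

\subsection{Very general fibers}

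\begin{lem}\label{lem: general}
Let $t$ be as in Construction \ref{cons: base}(1). If $G$ is a $\Qq$-divisor on $Y$ with $G\equiv_ZD$ and $\pi_*G\geq0$, then $\ord_VG\geq0$. Moreover, $\sigma(t)=0$.
\end{lem}
\begin{proof}
Write $G=G'+E(s_1,s_2)$, where $G'\geq0$ contains neither $E_1$ nor $E_2$. Intersecting the effective divisor $G'|_{E_i}$ with the nef class $\ell_i$ and using \eqref{eq: key}, we get
$$s_1(\ell_1\cdot H)\geq s_2\gamma,\qquad s_2(\ell_2\cdot H)\geq s_1\gamma.$$
If $s_i=\min\{s_1,s_2\}$, then $s_i(\ell_i\cdot H-\gamma)\geq0$, so $s_i\geq0$. Hence $\ord_VG\geq s_1+\alpha s_2\geq0$.

Conversely, $H-C$ is ample, so $L(s,s)$ is $\pi$-ample for every $s>0$. The same holds for $L(s_1,s_2)$ with $(s_1,s_2)$ close to $(s,s)$, and we may choose $E(s_1,s_2)$ rational. Adding to $E(s_1,s_2)$ a general effective $G'\sim_{\Qq,Z}L(s_1,s_2)$ shows that $\sigma(t)\leq s_1+\alpha s_2$. Now let $s\to0$.
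\end{proof}

\subsection{Special fibers}
On the special fibers we must extend sections from $E_1$ of a divisor which is not nef. The next lemma allows this.

\begin{lem}\label{lem: linear}
Let $L$ be a rational linear combination of $D,E_1,E_2,M$. For sufficiently divisible $r$, every section of $\Oo_Y(rL)|_{E_1}$ extends to an open neighborhood of $E_1$.
\end{lem}
\begin{proof}
As $q$ is a retraction onto $E_1\cong S$, it suffices to show that near $E_1$ each of the four divisors is $\Qq$-linearly equivalent to a pullback by $q$.

A line bundle on $S'$ of degree $0$ on $C$ descends to the contraction of $C$, so it is trivial near $C$. Its pullback by $q'$ is then trivial near $E_1$. This proves the assertion for $D$. Applied to $C+2F$, it also gives $q'^*C\sim-2q^*F$ near $E_1$. The divisors $M$, $R_1$ and $U_2$ are disjoint from $E_1$. Hence, by \eqref{eq: pullbacks}, near $E_1$ we have $M=0$, $E_2=q^*C$, and $E_1=q'^*C-q^*R\sim-q^*H$.
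\end{proof}

\begin{lem}\label{lem: special}
Let $t=t_n$ with $n\gg0$. Then there is a $\Qq$-divisor $G_n\sim_{\Qq,Z}D$ on $Y$ such that $\pi_*G_n\geq0$ and $\ord_VG_n<0$.
\end{lem}
\begin{proof}
Write $\Theta=\Theta_n$ and $\epsilon=\epsilon_n$, and put
$$\tau=\frac{\epsilon^2}{\ell_1\cdot H},\qquad\kappa=\frac1{100\alpha},\qquad\mu=\frac{3\kappa\gamma}{\ell_1\cdot H}<\frac3{100}.$$
We take
$$s_1=-\frac{\tau}{10},\qquad s_1'=3\tau,\qquad s_2=3\kappa\tau,\qquad\eta=\frac{3\epsilon}5.$$
Then $s_1+\alpha s_2=-7\tau/100<0$.

\medskip
\noindent\textbf{Step 1}. We show that the following classes are ample, the first two on $S$ and the third on $S'$:
$$N_0=\ell_1+s_1H-s_2C-\eta\Theta,\qquad N_1=\ell_1+s_1'H-s_2C,\qquad N_2=\ell_2+s_2H-s_1'C.$$

By Lemma \ref{lem: classes}(3), they tend to $\frac25\ell_1$, $\ell_1$ and $\ell_2$ as $n\to\infty$. So for $n\gg0$ they are positive on $C$ and on $e_0$. The same lemma gives
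$$\tau H\cdot\Theta=\epsilon+O(\epsilon^3),\qquad s_2C\cdot\Theta=\mu\epsilon+O(\epsilon^3).$$
Also $\tau H\cdot\ell_1=\epsilon^2$ and $s_2C\cdot\ell_1=\mu\epsilon^2$. Using $\ell_1^2=0$, $\ell_1\cdot\Theta=-\epsilon$ and $\Theta^2=-2$, we obtain
\begin{align*}
N_0\cdot\Theta&=(\tfrac1{10}-\mu)\epsilon+O(\epsilon^3), & N_0^2&=(\tfrac25-\tfrac45\mu)\epsilon^2+O(\epsilon^4),\\
N_1\cdot\Theta&=(2-\mu)\epsilon+O(\epsilon^3), & N_1^2&=(6-2\mu)\epsilon^2+O(\epsilon^4).
\end{align*}
Similarly,
$$N_2^2=6\tau(\kappa\,\ell_2\cdot H-\gamma)+O(\epsilon^4).$$
All five numbers are positive for $n\gg0$, the last one by Lemma \ref{lem: classes}(2). So $N_0,N_1$ lie in the interior of $\Nn_\Theta$, and $N_2$ lies in the interior of $\Nn$. They are ample by Remark \ref{rem: interior}.

These conditions are open, as are the inequalities $s_1+\alpha s_2<0$, $s_1<s_1'$ and $\eta>0$. After a small perturbation we may assume that $\eta$ is rational, and that
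$$L=L(s_1,s_2),\qquad L'=L(s_1',s_2)=L-(s_1'-s_1)E_1$$
are $\Qq$-divisors.

\medskip
\noindent\textbf{Step 2}. We construct a section on $E_1$ and lift it to $Y$.

By \eqref{eq: key}, $L'$ restricts to $N_1$ on $E_1$ and to $N_2$ on $E_2$. So $L'$ is $\pi$-ample, and $L'+cM$ is ample for some integer $c$. On the other hand, $L|_{E_1}\sim_\Qq N_0+\eta\Theta$. Here $N_0$ is ample, and $\Theta$ is represented by an effective divisor not containing $C$, by Construction \ref{cons: base}(2). Hence for large and divisible $r$ there is a section of $r(L+cM)|_{E_1}$ which does not vanish identically on $C$.

By Lemma \ref{lem: linear}, this section extends to the subscheme $\Sigma=r(s_1'-s_1)E_1$. Consider the exact sequence
$$0\to\Oo_Y(r(L'+cM))\to\Oo_Y(r(L+cM))\to\Oo_\Sigma(r(L+cM))\to0.$$
By Serre vanishing the first term has $H^1=0$. So our section lifts to a section $\xi$ on $Y$. Put
$$G_n=\tfrac1r\ddiv\xi+E(s_1,s_2).$$
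Then $G_n\sim_\Qq D+cM$ and $\pi_*G_n\geq0$. The divisor of $\xi$ does not contain $E_1\cap E_2$, so $\ord_VG_n=s_1+\alpha s_2<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: jump}]
Apply Lemmas \ref{lem: general} and \ref{lem: special} to the family of Construction \ref{cons: threefold}.
\end{proof}

\section{Proof of the main theorems}\label{sec: proofs}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We first treat the case of three-dimensional fibers. We use the family $\psi\colon\Yy'\to\mathcal Z$ of Construction \ref{cons: threefold}. Pullbacks of $D$ and $M$ to $\Yy'$, and restrictions of divisors to fibers, are denoted by the same letters. Fix divisors $G_n$ as in Lemma \ref{lem: special}.

\medskip
\noindent\textbf{Step 1}. We construct $\Xx$ as a double cover of $\mathcal Z$.

Since $-E$ is $\pi$-ample and $\nu$ is a composition of blow-ups, there is a $\psi$-exceptional divisor $A\geq0$ with $-A$ $\psi$-very ample. Choose an integer $k>0$ with $kD$ integral. For $b\gg0$, and then $b'$ large and divisible, the divisor
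$$N=-(K_{\Yy'}+kD+bA)+b'M$$
is ample and globally generated, and $N+2A$ is $\psi$-nef. Put
$$e=b\mult_VA\in\Zz,\qquad\Xi_n=k\nu^*G_n+bA\quad\text{on }Y'_{t_n}.$$

Let $B$ be a very general member of a finite-dimensional base-point-free subsystem of $|2N|$. There are countably many $n$, so by Lemma \ref{lem: standard}(2) we may assume that
\begin{equation}\label{eq: branch}
\Jj(Y'_{t_n},\Xi_n+\tfrac12B)=\Jj(Y'_{t_n},\Xi_n)\quad\text{for all }n.
\end{equation}
After shrinking $T$, on each fiber $B$ is smooth and meets $V$ transversally in a non-empty curve.

Let $\rho\colon\widetilde\Xx\to\Yy'$ be the double cover defined by $N$ and $B$. It is smooth over $T$ with irreducible fibers. The divisor $\widetilde V=\rho^*V$ is prime, both on the total space and on every fiber. We have
\begin{equation}\label{eq: canonical}
K_{\widetilde\Xx}\sim\rho^*(K_{\Yy'}+N)\sim_{\Qq,\mathcal Z}-\rho^*(kD+bA).
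\end{equation}
Let $\widetilde\Xx\xrightarrow{\varphi}\Xx\to\mathcal Z$ be the Stein factorization. After shrinking $T$ again, $\Xx\to T$ is flat and projective with normal fibers, and $\varphi$ is a simultaneous resolution. On each fiber $\varphi$ is an isomorphism away from the preimage of the point $\pi(E)$. Hence $X_t$ has isolated singularities.

\medskip
\noindent\textbf{Step 2}. We show that, for every $t$, all local sections of $\Jj(\Xx)\cdot\Oo_{X_t}$ vanish to order at least $e$ along $\widetilde V_t$.

Let $\Delta$ be a boundary on $\Xx$ with $\Jj(\Xx,\Delta)=\Jj(\Xx)$, and write $K_{\widetilde\Xx}+\widetilde\Delta=\varphi^*(K_\Xx+\Delta)$. Restrict to a very general fiber, and put
$$G'=\frac1k\Big(\frac12\rho_*\widetilde\Delta-bA\Big).$$
By \eqref{eq: canonical}, $G'\equiv_ZD$. Its negative coefficients occur only along $\psi$-exceptional divisors. By the negativity lemma, $G'=\nu^*G$ for a $\Qq$-divisor $G$ on $Y$, and Lemma \ref{lem: general} applies to $G$. Since $\widetilde V\to V$ has degree $2$, we get
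$$\mult_{\widetilde V}\widetilde\Delta=e+k\ord_VG\geq e.$$
This coefficient is the same on the total space as on a general fiber. As $e$ is an integer,
$$\Jj(\Xx)\subset\varphi_*\Oo_{\widetilde\Xx}(-e\widetilde V).$$
The assertion follows by restricting to any fiber.

\medskip
\noindent\textbf{Step 3}. We show that, for $t=t_n$, some local section of $\Jj(X_t)$ vanishes to order less than $e$ along $\widetilde V_t$.

By \eqref{eq: canonical}, $K_{\widetilde X_t}+\rho^*\Xi_n\sim_{\Qq,Z_t}0$. Therefore $\Delta_n=\varphi_*\rho^*\Xi_n$ is a boundary on $X_t$, and
\begin{equation}\label{eq: crepant}
\varphi^*(K_{X_t}+\Delta_n)=K_{\widetilde X_t}+\rho^*\Xi_n=\rho^*\big(K_{Y'_t}+\Xi_n+\tfrac12B\big).
\end{equation}
Since $-(K_{Y'_t}+\Xi_n)\equiv_{Z_t}N$, Lemma \ref{lem: generation} shows that $\Jj(Y'_t,\Xi_n)$ is $\psi$-generated. At the generic point of $V_t$ this sheaf equals $\Oo(-\lfloor\mult_{V_t}\Xi_n\rfloor V_t)$. So there is a section $f$ of $\psi_*\Jj(Y'_t,\Xi_n)$ near $\pi(E)$ with
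$$\ord_{V_t}f=\lfloor e+k\ord_{V_t}G_n\rfloor\leq e-1.$$
By \eqref{eq: branch}, \eqref{eq: crepant} and Lemma \ref{lem: standard}(3), the pullback of $f$ is a section of $\Jj(X_t,\Delta_n)\subset\Jj(X_t)$. Its order along $\widetilde V_t$ is at most $e-1$.

\medskip
Steps 2 and 3 show that $\Jj(\Xx)\cdot\Oo_{X_t}\neq\Jj(X_t)$ for infinitely many $t$. The inclusion follows from Theorem \ref{thm: positive}(1), whose proof below is independent of this one.

For higher-dimensional fibers we use $\Xx\times\Pp^r\to T$ and the divisor $\widetilde V\times\Pp^r$. Step 2 is unchanged if we restrict to the fiber over a very general point of $T\times\Pp^r$. In Step 3 we pull back $\Delta_n$ and $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: positive}]
We may assume that $T$ is smooth and that $\Xx\to T$ is flat with normal fibers. If a fiber is disconnected, we treat its components separately.

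(1) Choose a boundary $\Delta$ with $\Jj(\Xx)=\Jj(\Xx,\Delta)$, and a log resolution of $(\Xx,\Delta)$. Over a dense open subset of $T$ it restricts to a log resolution of each fiber, and the direct image defining $\Jj(\Xx,\Delta)$ commutes with base change. Over this subset,
$$\Jj(\Xx)\cdot\Oo_{X_t}=\Jj(X_t,\Delta|_{X_t})\subset\Jj(X_t).$$

(2) For each $m>0$ there is a dense open subset $T_m\subset T$ over which $\Oo_\Xx(-mK_\Xx)$ restricts to $\Oo_{X_t}(-mK_{X_t})$. Let $t\in T_m$, and let $\Delta_t$ be a boundary on $X_t$ with $m(K_{X_t}+\Delta_t)$ Cartier. Near any point, $m\Delta_t$ is the divisor of a section of $\Oo_{X_t}(-mK_{X_t})$. Lifting this section gives a boundary on an open subset of $\Xx$ which restricts to $\Delta_t$. Apply Lemma \ref{lem: standard}(1) successively to the preimages of a flag of smooth subvarieties of $T$ through $t$. With Theorem \ref{thm: dfh}, this gives
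\begin{equation}\label{eq: index}
\Jj(X_t,\Delta_t)\subset\Jj(\Xx)\cdot\Oo_{X_t}.
\end{equation}
So equality holds in (1) for $t\in\bigcap_mT_m$.

(3) The case of smooth fibers is clear, so assume that the fibers are surfaces. Choose a projective log resolution $g\colon\Yy\to\Xx$ which is an isomorphism over the smooth locus, with an exceptional divisor $A\geq0$ such that $-A$ is $g$-ample. After shrinking $T$, the variety $\Yy$ is smooth over $T$, and the exceptional divisor $\sum\mathcal E_i$ has simple normal crossings over $T$.

The contracted curves are the components of the fibers of the maps $\mathcal E_i\to T$. For fixed $i$ they are numerically equivalent over $\Xx$. The intersection form on the exceptional curves of a surface is negative definite, so there is an exceptional $\Qq$-divisor $\Xi$ with $K_\Yy+\Xi\equiv_\Xx0$. We claim that
$$\Jj(\Xx)=g_*\Oo_\Yy(-\lfloor\Xi\rfloor).$$
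By the negativity lemma, the crepant pullback of any boundary is at least $\Xi$, which gives one inclusion. For the other, take a small rational $\epsilon>0$ and a general effective $G\sim_{\Qq,\Xx}-(K_\Yy+\Xi+\epsilon A)$. Then $\Xi+\epsilon A+G$ has simple normal crossing support and round-down $\lfloor\Xi\rfloor$. It is the crepant pullback of the boundary $g_*G$. This proves the claim.

The same argument gives $\Jj(X_t)=g_*\Oo_{Y_t}(-\lfloor\Xi|_{Y_t}\rfloor)$ for every $t$. Generic base change completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: consequences}]
Take the family of threefolds in Theorem \ref{thm: main}. The ideal $\Jj(\Xx)$ is trivial on the smooth locus, so $\Oo_\Xx/\Jj(\Xx)$ is finite over $T$. Its fibers have constant length over a dense open subset. By Theorem \ref{thm: positive}(2), this length is the colength of $\Jj(X_t)$ for very general $t$. By Theorem \ref{thm: main}, the colength is smaller for infinitely many $t$. This proves (1).

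For (2), choose $t\in T_m$ at which the inclusion of Theorem \ref{thm: main} is strict, and apply \eqref{eq: index}.
\end{proof}

\begin{thebibliography}{BdFFU15}

\bibitem[Art62]{Art62} M. Artin, \textit{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem[BdFF12]{BdFF12} S. Boucksom, T. de Fernex, and C. Favre, \textit{The volume of an isolated singularity}, Duke Math. J. \textbf{161} (2012), 1455--1520.

\bibitem[BdFFU15]{BdFFU15} S. Boucksom, T. de Fernex, C. Favre, and S. Urbinati, \textit{Valuation spaces and multiplier ideals on singular varieties}, in: Recent advances in algebraic geometry, London Math. Soc. Lecture Note Ser. \textbf{417} (2015), 29--51.

\bibitem[CLZ25]{CLZ25} S. Choi, Z. Li, and C. Zhou, \textit{Variation of cones of divisors in a family of varieties -- Fano type case}, arXiv:2504.04109.

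\bibitem[Cut86]{Cut86} S. D. Cutkosky, \textit{Zariski decomposition of divisors on algebraic varieties}, Duke Math. J. \textbf{53} (1986), 149--156.

\bibitem[dFDTT15]{dFDTT15} T. de Fernex, R. Docampo, S. Takagi, and K. Tucker, \textit{Comparing multiplier ideals to test ideals on numerically $\Qq$-Gorenstein varieties}, Bull. Lond. Math. Soc. \textbf{47} (2015), 359--369.

\bibitem[dFH09]{dFH09} T. de Fernex and C. D. Hacon, \textit{Singularities on normal varieties}, Compos. Math. \textbf{145} (2009), 393--414.

\bibitem[Har85]{Har85} B. Harbourne, \textit{Blowings-up of $\Pp^2$ and their blowings-down}, Duke Math. J. \textbf{52} (1985), 129--148.

\bibitem[Kol11]{Kol11} J. Koll\'ar, \textit{New examples of terminal and log canonical singularities}, arXiv:1107.2864.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

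\bibitem[Laz04]{Laz04} R. Lazarsfeld, \textit{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[Les14]{Les14} J. Lesieutre, \textit{The diminished base locus is not always closed}, Compos. Math. \textbf{150} (2014), 1729--1741.

\bibitem[PS13]{PS13} L. Pan and J. Shen, \textit{An example on volumes jumping over Zariski dense set}, arXiv:1309.7535.

\bibitem[Ser73]{Ser73} J.-P. Serre, \textit{A course in arithmetic}, Grad. Texts in Math. \textbf{7}, Springer, 1973.

\bibitem[Urb12]{Urb12} S. Urbinati, \textit{Discrepancies of non-$\Qq$-Gorenstein varieties}, Michigan Math. J. \textbf{61} (2012), 265--277.

\end{thebibliography}

\end{document}
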